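\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dz}{\,\frac{dz}{2\pi\ii}}
\newcommand{\dw}{\,\frac{dw}{2\pi\ii}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Global asymptotics for $\beta$-Krawtchouk corners processes]{A short proof of the global asymptotics for $\beta$-Krawtchouk corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

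\begin{document}

\begin{abstract}
Dimitrov and Knizel proved that the height function of the $\beta$-Krawtchouk corners process has an explicit limit shape and Gaussian free field fluctuations. We give a short proof of both theorems, for all $\beta>0$, all entire test functions, and with convergence of all joint moments. The holes of the process form a random walk whose steps are ferromagnetic spin systems. One identity for the Vandermonde determinant gives the mean and covariance of a step, and one telescoping sum turns a linear statistic into a martingale. The only results we quote are the FKG inequality, Burkholder's inequality and the martingale central limit theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%==========================================================
\section{Introduction and main results}\label{Section1}

\subsection{Preface}\label{Section1.1}
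The $\beta$-Krawtchouk corners process is a random infinite interlacing array with parameters $\theta=\beta/2>0$ and $K\in\mathbb N$. For $\theta=1$ it describes a random lozenge tiling of an infinite trapezoid, and for general $\theta$ each of its levels is a discrete $\beta$-ensemble in the sense of \cite{BGG}. Dimitrov and Knizel \cite{DK24} introduced the model and found its global behavior as $K\to\infty$, using their multi-level loop equations \cite{DK21}. Here we derive their two main theorems directly from the product formula that defines the model.

\subsection{General model}\label{Section1.2}
For $n\ge 0$ let $\mathbb W_n$ be the set of vectors $y=(y_1,\dots,y_n)$ with $y_p=\mu_p-p\theta$, where $K\ge\mu_1\ge\dots\ge\mu_n\ge0$ are integers. For such $y$, and for $\ell\in\mathbb W_{n+1}$ with $\ell_p=\lambda_p-p\theta$, we write $y\preceq \ell$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_n\ge\lambda_{n+1}$. Set
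\begin{equation*}
w_n(x)=\frac{1}{\Gamma(x+n\theta+1)\Gamma(K-x+1-\theta)},\qquad
H_n(y)=\prod_{1\le p<q\le n}\frac{\Gamma(y_p-y_q+1)}{\Gamma(y_p-y_q+1-\theta)}\prod_{p=1}^n w_n(y_p),
\end{equation*}
and, for $y\preceq\ell$,
\begin{equation}\label{DefI}
\begin{split}
I(\ell,y)={}&\prod_{1\le p<q\le n+1}\frac{\Gamma(\ell_p-\ell_q+1-\theta)}{\Gamma(\ell_p-\ell_q)}
\prod_{1\le p<q\le n}\frac{\Gamma(y_p-y_q+1)}{\Gamma(y_p-y_q+\theta)}\\
&\times\prod_{1\le p<q\le n+1}\frac{\Gamma(y_p-\ell_q)}{\Gamma(y_p-\ell_q+1-\theta)}
\prod_{1\le p\le q\le n}\frac{\Gamma(\ell_p-y_q+\theta)}{\Gamma(\ell_p-y_q+1)}.
\end{split}
\end{equation}

\begin{definition}\label{DefModel}
The {\em $\beta$-Krawtchouk corners process} is the random sequence $\ell^1\preceq\ell^2\preceq\cdots$, $\ell^n\in\mathbb W_n$, such that for every $N$ the law of $(\ell^1,\dots,\ell^N)$ is proportional to $H_N(\ell^N)\prod_{n=1}^{N-1}I(\ell^{n+1},\ell^n)$.
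\end{definition}
The consistency of these laws is reproved in Proposition \ref{PropWalk}.

\subsection{Main results and methods}\label{Section1.3}
Put $\tilde\ell^n_p=\ell^n_p-K/2+\theta(n+1)/2$. For $x\in\mathbb R$ and $s>0$ the {\em height function} is
\[
\cH_K(x,s)=\sum_{p=1}^n{\bf 1}\{\tilde\ell^n_p/K\ge x\},\qquad n=\lceil sK/\theta\rceil .
\]
Its limit shape is $h(x,s)=\int_x^\infty\nu(y,s)\,dy$, where
\begin{equation}\label{DefNu}
\theta\,\nu(x,s)=\begin{cases}
\dfrac1\pi\arccos\dfrac{1-s}{\sqrt{(s+1)^2-4x^2}}&\text{if }|x|<\sqrt s,\\[3mm]
{\bf 1}\{s>1\}&\text{if }\sqrt s\le|x|<(s+1)/2,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The next two statements are \cite[Theorems 1.4 and 1.5]{DK24}.

\begin{theorem}\label{ThmLLN}
For every $\theta>0$ and every compact $\mathcal V\subset\mathbb R\times(0,\infty)$,
\[
\sup_{(x,s)\in\mathcal V}\left|K^{-1}\cH_K(x,s)-h(x,s)\right|\to0\quad\text{in probability as }K\to\infty.
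\]
\end{theorem}

\begin{theorem}\label{ThmMain}
Let $\theta>0$, let $s_1,\dots,s_m>0$, and let $f_1,\dots,f_m$ be entire functions. As $K\to\infty$, all joint moments of
\[
X_i^K=\sqrt{\theta\pi}\int_{\mathbb R}\big(\cH_K(x,s_i)-\E[\cH_K(x,s_i)]\big)f_i(x)\,dx,\qquad 1\le i\le m,
\]
converge to those of a centered Gaussian vector $(X_1,\dots,X_m)$ with
\begin{equation}\label{CovGFF}
\E[X_iX_j]=\int_{-\sqrt{s_i}}^{\sqrt{s_i}}\int_{-\sqrt{s_j}}^{\sqrt{s_j}}f_i(x)f_j(y)
\left(-\frac1{2\pi}\log\left|\frac{\Omega(x,s_i)-\Omega(y,s_j)}{\Omega(x,s_i)-\overline{\Omega(y,s_j)}}\right|\right)dy\,dx,
\end{equation}
where $\Omega(x,s)=x+\ii\sqrt{s-x^2}$.
\end{theorem}

\begin{remark}
The kernel in (\ref{CovGFF}) is the covariance of the Dirichlet Gaussian free field (GFF) on the upper half-plane $\mathbb H$, pulled back by $\Omega$.
\end{remark}
\begin{remark}
In the introduction of the arXiv version of \cite{DK24}, the denominator in (\ref{DefNu}) is printed as $\sqrt{(s+1)^2/4-x^2}$. A factor of $2$ is missing there, as one sees at $x=\pm\sqrt s$. The factor is present in the density computed in \cite[Section 3.1]{DK24}.
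\end{remark}

The proof has three parts. First, we pass from the particles to the $K$ holes between them. From one level to the next each hole moves left or right, with joint law given by a ratio of Vandermonde determinants. Second, we study one such step. Its law is ferromagnetic, so the FKG inequality bounds all moments, and adding one or two auxiliary points to the determinant gives the mean and the covariance. Third, for a given test function we write down a contour integral, nonlinear in the Stieltjes transform of the holes, whose leading drift vanishes for {\em every} configuration. Summing its increments gives the law of large numbers, the optimal moment bounds and a martingale approximation.

We now relate this to earlier work. The proof in \cite{DK24} starts from Jack polynomials and a large deviation estimate, and improves that estimate by two bootstrap arguments. It then treats cumulants of all orders by induction, compactness and uniqueness for a PDE, and verifies a guessed covariance. None of these steps is needed here. A different technique, based on the Nazarov--Sklyanin operators, gives central limit theorems for polynomial statistics of Jack measures \cite{Moll} and of Jack random walks at several times \cite{H18}. We use no symmetric function theory.

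The closest work is the dynamical loop equation method of Huang \cite{H17,H20} and Gorin--Huang \cite{GH}, which \cite{DK24} mentions as a possible route; see \cite{HXX} for its recent use at the edge. The plan of splitting each step into a drift and a martingale difference, with a complex Burgers equation in the limit, comes from these papers. So do several ingredients. The walk of the holes is the Bernoulli walk of \cite{GH,GuH} with parameter $1/\theta$, and particle--hole duality is used in \cite{GH}. Identity (\ref{One}) is a dynamical loop equation. Deriving it by adding a particle is due to \cite{GH}, where it is also noted that this suggests further identities. Expansions like those of Proposition \ref{PropStep} are proved there for far more general walks.

We simplify that method in two places. There, the higher moments of a step are extracted from the loop equation; here they follow in a few lines from the FKG inequality, an argument we have not seen used for these walks. There, one follows the difference between the Stieltjes transform and its limit along deterministic characteristics, and must control the nonlinear error; here the exact identity (\ref{Cancel}) removes the need for any such stability estimate. The principle behind (\ref{Cancel}), composing the observable with the limiting flow, is standard for mean-field systems, see e.g.\ \cite{JT}. What helps in our case is that the composition is explicit. Finally, the covariance (\ref{CovGFF}) is the one Borodin found for Wigner matrices \cite{Bor}, and its expansion in Chebyshev polynomials, which we use at the end, also appears there.

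\subsection{Paper outline}\label{Section1.4}
Sections \ref{Section2}, \ref{Section3} and \ref{Section4} carry out the three parts above, and Section \ref{Section5} deduces the theorems. Appendix \ref{AppendixA} states the three classical results that we quote. Throughout the paper
\[
\eps=1/K,\qquad t_n=\theta\eps n,\qquad \Delta(z_1,\dots,z_k)=\prod_{i<j}(z_i-z_j).
\]

%==========================================================
\section{Connection to Bernoulli walks}\label{Section2}
This section identifies the dynamics of the holes. Section \ref{Section2.1} contains the algebraic identity on which the paper rests, and Section \ref{Section2.2} computes the transition probabilities.

\subsection{A Vandermonde identity}\label{Section2.1}
The following is the classical harmonicity of $\Delta$, cf.\ \cite{KOR}.

\begin{lemma}\label{LemV}
For $z\in\mathbb C^k$ and $\delta,\kappa\in\mathbb R$,
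\[
2^{-k}\sum_{\sigma\in\{\pm1/2\}^k}e^{\kappa(\sigma_1+\dots+\sigma_k)}\Delta(z+\delta\sigma)=\cosh(\kappa/2)^k\,\Delta(z).
\]
\end{lemma}
\begin{proof}
The left side is an antisymmetric polynomial in $z$ of degree at most $\binom k2$, hence a constant multiple of $\Delta(z)$. The terms of top degree give the constant.
\end{proof}

\subsection{From particles to holes}\label{Section2.2}
Given $y\in\mathbb W_n$, put $y_0=K$ and $y_{n+1}=-(n+1)\theta$. The segment $[-n\theta,K]$ is tiled by the intervals $[y_p,y_p+\theta]$, $1\le p\le n$, and the {\em gaps} $[y_p+\theta,y_{p-1}]$, $1\le p\le n+1$. The gaps have non-negative integer lengths that add up to $K$. Cut them into $K$ unit intervals, called {\em holes}, and let $c_1(y)>\dots>c_K(y)$ be the midpoints of the holes. With $\ell^0$ the empty vector, define
\[
x^n_j=\eps\,\big(c_j(\ell^n)-K/2+n\theta/2\big),\qquad n\ge0,\quad 1\le j\le K.
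\]
In these coordinates the tiling reads as follows.
\begin{equation}\label{Tiling}
\parbox{0.82\textwidth}{The $n$ intervals of length $\theta\eps$ centered at the $\eps\tilde\ell^n_p$ and the $K$ intervals of length $\eps$ centered at the $x^n_j$ tile $[-(1+t_n)/2,(1+t_n)/2]$.}
\end{equation}
Let $\cF_n$ be the $\sigma$-algebra generated by $\ell^1,\dots,\ell^n$.

\begin{proposition}\label{PropWalk}
The laws in Definition \ref{DefModel} are consistent. Moreover, $x^{n+1}=x^n+\theta\eps\sigma^n$ with $\sigma^n\in\{\pm1/2\}^K$, and the conditional law of $\sigma^n$ given $\cF_n$ is $P_{x^n}$, where
\begin{equation}\label{DefP}
P_x(\sigma)=2^{-K}\,\frac{\Delta(x+\eps\sigma)}{\Delta(x)}=2^{-K}\prod_{i<j}\left(1+\frac{\eps(\sigma_i-\sigma_j)}{x_i-x_j}\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix $n\ge 0$ and $y\in\mathbb W_n$, and write $c=c(y)$. We first encode each $\ell\succeq y$ by a vector $\sigma$ and then compute its weight.

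\step{1} Let $S_p=\{y_p+\theta,y_p+\theta+1,\dots,y_{p-1}\}$ for $1\le p\le n+1$, and let $S$ be the union of these disjoint sets. Choosing $\ell\succeq y$ is the same as choosing a point $b_p=\ell_p+\theta$ in each $S_p$. For a hole $c_j$ in the $p$-th gap set $\sigma_j=1/2$ if $c_j>b_p$, and $\sigma_j=-1/2$ otherwise. Then $c+\sigma$ lists $S\setminus\{b_1,\dots,b_{n+1}\}$ in decreasing order. In particular $\sigma$ determines $\ell$. A vector $\sigma$ that does not arise in this way has, inside some gap, a $+1/2$ immediately to the left of a $-1/2$, and then $\Delta(c+\sigma)=0$.

The $p$-th gap of $\ell$ consists of the part of the $p$-th gap of $y$ to the right of $b_p$, followed by the part of the $(p-1)$-st gap of $y$ to the left of $b_{p-1}$ translated by $-\theta$. (For $p=1$ and $p=n+2$ only one part is present.) Hence $c_j(\ell)=c_j+\theta(\sigma_j-1/2)$, which gives $x^{n+1}=x^n+\theta\eps\sigma^n$.

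\step{2} We claim that
\begin{equation}\label{Weight}
H_{n+1}(\ell)\,I(\ell,y)=\frac{\Gamma(\theta)^n}{\Gamma(K+n\theta+1)}\,H_n(y)\,\frac{\Delta(c+\sigma)}{\Delta(c)}.
\end{equation}
This implies the proposition, since by Lemma \ref{LemV} the last ratio sums to $2^K$ over $\ell$, whatever $y$ is.

List $S$ in decreasing order. Deleting the points $b_q$ from $\Delta(S)$ gives
\[
\Delta(c+\sigma)=\Delta(S)\,\Delta(\ell)\prod_{q=1}^{n+1}\ \prod_{a\in S\setminus\{b_q\}}|a-b_q|^{-1}.
\]
The product of $|a-b_q|$ over $a\in S_p\setminus\{b_q\}$ equals
\[
\frac{\Gamma(y_{p-1}-\ell_q+1-\theta)}{\Gamma(y_p-\ell_q)},\qquad
\Gamma(y_{q-1}-\ell_q+1-\theta)\,\Gamma(\ell_q-y_q+1),\qquad
\frac{\Gamma(\ell_q-y_p+1)}{\Gamma(\ell_q-y_{p-1}+\theta)}
\]
for $p<q$, $p=q$ and $p>q$ respectively. The two factors that contain $y_0$ and $y_{n+1}$ multiply to $1/w_{n+1}(\ell_q)$. Therefore
\[
\frac{\Delta(c+\sigma)}{\Delta(S)}=\Delta(\ell)\prod_{q=1}^{n+1}\left[w_{n+1}(\ell_q)\prod_{p=1}^{q-1}\frac{\Gamma(y_p-\ell_q)}{\Gamma(y_p-\ell_q+1-\theta)}\prod_{p=q}^{n}\frac{\Gamma(\ell_q-y_p+\theta)}{\Gamma(\ell_q-y_p+1)}\right].
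\]
The right side is $H_{n+1}(\ell)I(\ell,y)$ without the second product in (\ref{DefI}), which does not depend on $\ell$. It thus suffices to check (\ref{Weight}) for one $\ell$. Take $\ell=(y_1,\dots,y_{n+1})$. Then all $\sigma_j=1/2$, so $\Delta(c+\sigma)=\Delta(c)$. In (\ref{DefI}) everything cancels except the terms $p=q$, so $I(\ell,y)=\Gamma(\theta)^n$. In $H_{n+1}(\ell)$ the pair $(p,n+1)$ turns $w_{n+1}(y_p)$ into $w_n(y_p)$, and $w_{n+1}(y_{n+1})=1/\Gamma(K+n\theta+1)$. This proves (\ref{Weight}).
\end{proof}

%==========================================================
\section{One-step analysis}\label{Section3}
Here we study a single step of the walk from an arbitrary configuration. The result, Proposition \ref{PropStep}, is stated in Section \ref{Section3.1} and proved in Section \ref{Section3.2}.

\subsection{Notation and statement}\label{Section3.1}
Fix $T>0$ and put $\cU=\{z\in\mathbb C:|z|>T+3\}$. Let $x\in[-T-1,T+1]^K$ satisfy $x_j-x_{j+1}\ge\eps$ for all $j$. By (\ref{Tiling}) this covers $x=x^n$ whenever $t_n\le T$. The factors in (\ref{DefP}) are then non-negative, so $P_x$ is a probability measure by Lemma \ref{LemV}. Let $\sigma$ have law $P_x$, and for $z\in\cU$ set
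\begin{equation}\label{DefGA}
G(z)=\eps\sum_{j=1}^K\frac1{z-x_j},\qquad A(z)=\eps\sum_{j=1}^K\frac{\sigma_j}{z-x_j},\qquad \hat A=A-\E[A],\qquad V(z)=v(G(z)),
\end{equation}
where $v(g)=\frac12\tanh(g/2)$. Note that $|G|\le1/2$ and $|A|\le1/4$ on $\cU$. The function $v$ is holomorphic for $|g|<\pi$, it is the derivative of $\log\cosh(g/2)$, and $v'=\frac14-v^2$.

From now on $Y=O(\eps^a)$ means that $\|Y\|_{L^p}\le C\eps^a$ for every $p\in[1,\infty)$. The constant $C$ may depend on $p$, $\theta$, $T$, the test functions and a compact subset of $\cU$ containing the complex arguments. It does not depend on $K$, on $x$ or on any level. Such bounds can be multiplied, by H\"older's inequality. For holomorphic $Y$ they pass to derivatives, by Cauchy's formula and Minkowski's inequality. Consequently they also pass from a holomorphic $Y(z,w)$ that vanishes for $z=w$ to $Y(z,w)/(z-w)$.

\begin{proposition}\label{PropStep}
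For $z,w\in\cU$,
\begin{align}
\hat A(z)&=O(\eps^{1/2}),\label{Conc}\\
\E[\hat A(z)\hat A(w)]&=-\eps\,\frac{V(z)-V(w)}{z-w}+O(\eps^{3/2}),\label{Cov}\\
\E[A(z)]&=\log\cosh(G(z)/2)+\frac\eps2V'(z)+O(\eps^{3/2}).\label{Mean}
\end{align}
\end{proposition}

\subsection{Proof of Proposition \ref{PropStep}}\label{Section3.2}
We prove (\ref{Conc}), derive two exact identities, and expand them.

\step{1} The factor in (\ref{DefP}) indexed by $i<j$ equals $1$ when $\sigma_i=\sigma_j$. Its other two values are $1\pm a$ with $a=\eps/(x_i-x_j)\in(0,1]$, and $(1+a)(1-a)\le1$. So each factor satisfies the lattice condition of Theorem \ref{ThmFKG}, and hence so does $P_x$.

Let $a_1,\dots,a_K\in[0,1]$, and put $Y=\sum_j a_j(\sigma_j-\E\sigma_j)$ and $Y^*=\sum_j(1-a_j)(\sigma_j-\E\sigma_j)$. Both are increasing in $\sigma$. Lemma \ref{LemV} says that $\E e^{\kappa\sum_j\sigma_j}=\cosh(\kappa/2)^K$, so $\sum_j\sigma_j$ is centered and equals $Y+Y^*$. Jensen's inequality and then the FKG inequality give, for all real $\kappa$,
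\[
\E e^{\kappa Y}\le\E e^{\kappa Y}\,\E e^{\kappa Y^*}\le\E e^{\kappa(Y+Y^*)}=\cosh(\kappa/2)^K\le e^{K\kappa^2/8}.
\]
Taking $\kappa=\pm\eps^{1/2}$ shows that $\eps Y=O(\eps^{1/2})$. Applying this to the positive and negative parts of the real and imaginary parts of $1/(z-x_j)$ proves (\ref{Conc}).

\step{2} For $\tau=\pm1/2$ set
\[
R_\tau(z)=\prod_{j=1}^K\frac{z+\eps\tau-x_j-\eps\sigma_j}{z-x_j},\qquad U=\frac12\sum_\tau R_\tau,\qquad W=\frac12\sum_\tau\tau R_\tau.
\]
Apply Lemma \ref{LemV}, with $\kappa=0$ and $\delta=\eps$, to the $K+1$ points $(z,x)$ and divide by $\Delta(z,x)$. The result is
\begin{equation}\label{One}
\E[U(z)]=1.
\end{equation}
Do the same with the $K+2$ points $(z,w,x)$. If $z$ and $w$ are shifted by $\eps\tau$ and $\eps\tau'$, this pair contributes the factor $1+\eps(\tau-\tau')/(z-w)$. Hence
\begin{equation}\label{Two}
\E[U(z)U(w)]+\eps\,\frac{\E[W(z)U(w)-U(z)W(w)]}{z-w}=1.
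\end{equation}

\step{3} Since $(\tau-\sigma_j)^2=\frac12-2\tau\sigma_j$, expanding the logarithm of each factor of $R_\tau$ to second order gives
\[
R_\tau=e^{\tau G-A}\left(1+\eps G'/4-\eps\tau A'\right)+O(\eps^2).
\]
Let $d=\log\cosh(G/2)-\E[A]$, a deterministic function with $|d|\le1/2$. Summing over $\tau$ we find
\begin{equation}\label{UW}
U=e^{d-\hat A}\left(1+\eps G'/4-\eps VA'\right)+O(\eps^2),\qquad W=e^{d-\hat A}\,V+O(\eps).
\end{equation}
Take the expectation of the first formula. By (\ref{One}) and (\ref{Conc}),
\begin{equation}\label{Eqd}
e^{-d}=1+\tfrac12\E[\hat A^2]+\eps\left(G'/4-V\,\E[A']\right)+O(\eps^{3/2}).
\end{equation}
In particular $d=O(\eps)$. So (\ref{UW}) gives $U-1=-\hat A+O(\eps)$ and $W=V+O(\eps^{1/2})$, and therefore
\begin{align*}
\E[U(z)U(w)]-1=\E[(U(z)-1)(U(w)-1)]&=\E[\hat A(z)\hat A(w)]+O(\eps^{3/2}),\\
\E[W(z)U(w)-U(z)W(w)]&=V(z)-V(w)+O(\eps^{1/2}).
\end{align*}
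Inserting these in (\ref{Two}) proves (\ref{Cov}).

For $w=z$, (\ref{Cov}) reads $\E[\hat A^2]=-\eps V'+O(\eps^{3/2})$. Also, $d'=O(\eps)$ means $\E[A']=VG'+O(\eps)$, so that $G'/4-V\E[A']=(\frac14-V^2)G'+O(\eps)=V'+O(\eps)$. Now (\ref{Eqd}) gives $-d=\eps V'/2+O(\eps^{3/2})$, which is (\ref{Mean}). \qed

%==========================================================
\section{Multi-level analysis}\label{Section4}
We now add up the steps. Section \ref{Section4.1} introduces the limiting evolution, and Section \ref{Section4.2} approximates every linear statistic of the holes by a martingale.

\subsection{The limiting evolution}\label{Section4.1}
Let $G_n,A_n,V_n$ be the functions (\ref{DefGA}) for $(x^n,\sigma^n)$, and let $\hat A_n=A_n-\E[A_n\mid\cF_n]$. Suppose that $t_{n+1}\le T$. Since $x^{n+1}=x^n+\theta\eps\sigma^n$, Taylor's formula gives $G_{n+1}-G_n=-\theta\eps A_n'+\theta^2\eps^2G_n''/8+O(\eps^3)$. We apply Proposition \ref{PropStep} conditionally on $\cF_n$ and obtain
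\begin{equation}\label{Incr}
G_{n+1}-G_n=-\theta\eps\big(V_nG_n'+\hat A_n'\big)+\eps^2B_n+O(\eps^{5/2}),\qquad B_n=\frac{\theta^2}8G_n''-\frac\theta2V_n''.
\end{equation}

The corresponding limiting equation has an explicit solution. For $t\ge0$ and $z\notin[-\sqrt t,\sqrt t]$ let $u_t(z)=z+z\sqrt{1-t/z^2}$, with the principal square root. This is the solution of
\begin{equation}\label{Jouk}
z=\tfrac12(u+t/u),\qquad |u|>\sqrt t.
\end{equation}
For $t\le T$ and $z\in\cU$ we have $|u_t(z)|\ge|z|>3$, so the function
\[
g_t(z)=\log\frac{u_t(z)+1}{u_t(z)-1}
\]
is holomorphic on $\cU$, bounded by $1$, and zero at infinity. Differentiating (\ref{Jouk}) gives $\partial_tu_t=-u_t'/(2u_t)$. Hence
\begin{equation}\label{Burgers}
v(g_t)=\frac1{2u_t},\qquad \partial_tg_t=-v(g_t)\,g_t',\qquad g_0(z)=\int_{-1/2}^{1/2}\frac{dx}{z-x}=G_0(z)+O(\eps),
\end{equation}
where the last equality is (\ref{Tiling}) for $n=0$.

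\subsection{Martingale approximation}\label{Section4.2}
Let $\gamma$ be the positively oriented circle $|z|=T+4$. Fix an entire function $F$ and a level $N$ with $t_N\le T$. Put $r_n=t_N-t_n$, and for $0\le n<N$ define
\begin{equation}\label{DefXi}
\phi_n(z)=F\big(z+r_nV_n(z)\big),\qquad \xi_n=\theta\oint_\gamma\phi_n'(z)\hat A_n(z)\dz.
\end{equation}
As $\phi_n$ is $\cF_n$-measurable, $\xi_n$ is $\cF_{n+1}$-measurable with $\E[\xi_n\mid\cF_n]=0$. By (\ref{Conc}) we have $\xi_n=O(\eps^{1/2})$. Below, $o(1)$ denotes a random variable that tends to $0$ in $L^1$ as $K\to\infty$, uniformly in the levels involved.

\begin{proposition}\label{PropMart}
Let $L=\sum_{j=1}^KF(x^N_j)$. Then
\begin{align}
L&=K\oint_\gamma F\,g_{t_N}\dz+O(1),\label{Moments}\\
\sup_{z\in\gamma}\big|\partial_z^k(G_N-g_{t_N})\big|&=o(1)\quad\text{for each }k\ge0,\label{Stieltjes}\\
L-\E[L]&=\sum_{n<N}\xi_n+o(1).\label{Mart}
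\end{align}
\end{proposition}

\begin{proof}
All three statements are read off from the telescoping sum (\ref{Tele}) below.

\step{1} For $z,r\in\mathbb C$ and $|g|<\pi$ define the holomorphic function
\[
\Psi(z,g,r)=\int_0^gF\big(z+rv(\eta)\big)\,d\eta,
\]
and denote its partial derivatives by subscripts. If $g(z)$ is any holomorphic function on $\cU$ with $|g|\le1$, then
\begin{equation}\label{Cancel}
\oint_\gamma\Big(v(g)\,g'\,\Psi_g(z,g,r)+\Psi_r(z,g,r)\Big)dz=0,
\end{equation}
because the integrand is the $z$-derivative of $\int_0^{g(z)}v(\eta)F(z+rv(\eta))\,d\eta$.

Expand $\Psi$ to second order around $(z,G_n(z),r_n)$, for $z\in\gamma$. We use $r_{n+1}-r_n=-\theta\eps$ and (\ref{Incr}). In the quadratic terms it is enough to know that $G_{n+1}-G_n=-\theta\eps V_nG_n'+O(\eps^{3/2})$. This gives
\[
\Psi(z,G_{n+1},r_{n+1})-\Psi(z,G_n,r_n)=-\theta\eps\big(V_nG_n'\Psi_g+\Psi_r\big)-\theta\eps\Psi_g\hat A_n'+\eps^2Q_n+O(\eps^{5/2}),
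\]
where all derivatives of $\Psi$ are taken at $(z,G_n(z),r_n)$ and
\[
Q_n=B_n\Psi_g+\frac{\theta^2}2\Big((V_nG_n')^2\Psi_{gg}+2V_nG_n'\Psi_{gr}+\Psi_{rr}\Big).
\]
We only need to know that $Q_n$ is a fixed smooth function of $(z,r_n,G_n,G_n',G_n'')$, and that these arguments stay in a fixed compact subset of its domain.

Integrate over $\gamma$. The first term vanishes by (\ref{Cancel}). Since $\Psi_g=\phi_n$, the second gives $\eps\xi_n$ after an integration by parts. Now sum over the $N\le TK/\theta$ steps and multiply by $K$. As $\Psi(z,G_N,0)=F\,G_N$ and $K\oint_\gamma F\,G_N\dz=L$, we arrive at
\begin{equation}\label{Tele}
L=K\oint_\gamma\Psi(z,G_0,t_N)\dz+\sum_{n<N}\xi_n+\eps\sum_{n<N}\oint_\gamma Q_n\dz+O(\eps^{1/2}).
\end{equation}

\step{2} By (\ref{Burgers}) and (\ref{Cancel}), the integral $\oint_\gamma\Psi(z,g_t,t_N-t)\,dz$ does not depend on $t\in[0,t_N]$. Since $G_0=g_0+O(\eps)$, the first term on the right of (\ref{Tele}) is therefore $K\oint_\gamma Fg_{t_N}\dz+O(1)$. The second term is $O(1)$ by Theorem \ref{ThmBurk}, and the third is bounded. This proves (\ref{Moments}).

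Write $G_N-g_{t_N}=\sum_{j\ge0}d_jz^{-j-1}$ on $\cU$. Cauchy's estimate gives $|d_j|\le2(T+3)^{j+1}$, and (\ref{Moments}) with $F(z)=z^j$ gives $d_j=O(\eps)$ for each fixed $j$. Since $\gamma$ has radius $T+4$, dominated convergence in $j$ proves (\ref{Stieltjes}).

Finally, (\ref{Stieltjes}) holds uniformly over all levels. So replacing $G_n$ by $g_{t_n}$ in $Q_n$ shows that the third term of (\ref{Tele}) is deterministic up to $o(1)$. The first term is deterministic and the second is centered. Subtracting expectations proves (\ref{Mart}).
\end{proof}

%==========================================================
\section{Convergence to the GFF}\label{Section5}
It remains to return from the holes to the height function and to evaluate the limits. We treat the fluctuations in Section \ref{Section5.1} and the limit shape in Section \ref{Section5.2}.

\subsection{Proof of Theorem \ref{ThmMain}}\label{Section5.1}
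Every entire function is a complex linear combination of two entire functions that are real on $\mathbb R$. By linearity we may thus assume that each $f_i$ is real on $\mathbb R$. Put $F_i(z)=\int_0^zf_i$, $N_i=\lceil s_iK/\theta\rceil$ and $T=\theta+\max_is_i$. Let $L^i,\phi^i_n,\xi^i_n$ be the objects of Section \ref{Section4.2} for the pair $(F_i,N_i)$, with $\xi^i_n=0$ for $n\ge N_i$. The $\xi^i_n$ are real, because the integrand in (\ref{DefXi}) commutes with complex conjugation.

\step{1} Integrating each indicator in $\cH_K$ shows that $X^K_i$ is $\sqrt{\theta\pi}\sum_pF_i(\eps\tilde\ell^{N_i}_p)$ minus its mean. By (\ref{Tiling}) and the midpoint rule,
\[
\theta\eps\sum_{p=1}^{N_i}F_i(\eps\tilde\ell^{N_i}_p)+\eps L^i=\int_{-(1+t_{N_i})/2}^{(1+t_{N_i})/2}F_i(x)\,dx+O(\eps^2).
\]
Hence $X^K_i=-\sqrt{\pi/\theta}\,(L^i-\E[L^i])+O(\eps)$. By (\ref{Moments}) all moments of $X^K_i$ are bounded in $K$, so it suffices to prove convergence in distribution. By (\ref{Mart}),
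\begin{equation}\label{XMart}
X^K_i=-\sqrt{\pi/\theta}\,\sum_n\xi^i_n+o(1).
\end{equation}

\step{2} For $n<\min(N_i,N_j)$, formula (\ref{Cov}) gives
\[
\E[\xi^i_n\xi^j_n\mid\cF_n]=\theta^2\eps\oint_\gamma\oint_\gamma(\phi^i_n)'(z)\,(\phi^j_n)'(w)\,\frac{V_n(w)-V_n(z)}{z-w}\dz\dw+O(\eps^{3/2}).
\]
Write $t=t_n$. By (\ref{Stieltjes}), the double integral changes by $o(1)$ if we replace $V_n$ by $v(g_t)=1/(2u_t)$ and $t_{N_i},t_{N_j}$ by $s_i,s_j$. Let $u=u_t(z)$ and $\tilde u=u_t(w)$. By (\ref{Jouk}), the function $\phi^i_n(z)$ then becomes
\begin{equation}\label{Laurent}
F_i\left(z+\frac{s_i-t}{2u}\right)=F_i\left(\frac{u+s_i/u}2\right)=:\sum_{k\in\mathbb Z}a_{i,k}u^k,
\end{equation}
whose coefficients do not depend on $t$ and decay faster than any exponential. Since $z-w=\frac12(u-\tilde u)(1-t/(u\tilde u))$, the kernel becomes
\[
\frac{1/(2\tilde u)-1/(2u)}{z-w}=\frac1{u\tilde u-t}=\sum_{k\ge1}\frac{t^{k-1}}{u^k\tilde u^k}.
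\]
Change variables to $u$ and $\tilde u$, each of which winds once around $0$. Taking residues gives
\[
\E[\xi^i_n\xi^j_n\mid\cF_n]=\theta^2\eps\Big(\sum_{k\ge1}k^2a_{i,k}a_{j,k}\,t_n^{k-1}+o(1)\Big).
\]
The sum over $n$ is a Riemann sum of mesh $\theta\eps$, and converges in $L^1$ to $\theta\sum_{k\ge1}k\,a_{i,k}a_{j,k}\min(s_i,s_j)^k$. In addition $\sum_n\E[(\xi^i_n)^4]=O(\eps)$. We apply Theorem \ref{ThmMCLT} to each real linear combination of $\xi_n^1,\dots,\xi_n^m$ and use (\ref{XMart}). It follows that $(X^K_1,\dots,X^K_m)$ converges in distribution to a centered Gaussian vector with covariance
\begin{equation}\label{CovSeries}
\pi\sum_{k\ge1}k\,a_{i,k}a_{j,k}\min(s_i,s_j)^k.
\end{equation}

\step{3} To compare this with (\ref{CovGFF}), let $s_i\le s_j$ and substitute $x=\sqrt{s_i}\cos\alpha$, $y=\sqrt{s_j}\cos\tilde\alpha$ with $\alpha,\tilde\alpha\in(0,\pi)$. Then $\Omega(x,s_i)=\sqrt{s_i}e^{\ii\alpha}$ and $\Omega(y,s_j)=\sqrt{s_j}e^{\ii\tilde\alpha}$. By the power series of the logarithm, the kernel in (\ref{CovGFF}) equals
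\[
\frac1\pi\sum_{k\ge1}\frac1k\left(\frac{s_i}{s_j}\right)^{k/2}\sin k\alpha\,\sin k\tilde\alpha.
\]
This series converges in $L^2([0,\pi]^2)$, also when $s_i=s_j$, so we may integrate it term by term. Integration by parts and (\ref{Laurent}) at $u=\sqrt{s_i}e^{\ii\alpha}$ give
\[
\int_{-\sqrt{s_i}}^{\sqrt{s_i}}f_i(x)\sin k\alpha\,dx=k\int_0^\pi F_i(\sqrt{s_i}\cos\alpha)\cos k\alpha\,d\alpha=\pi k\,a_{i,k}\,s_i^{k/2},
\]
and likewise for $j$. So the right side of (\ref{CovGFF}) is $\pi\sum_{k\ge1}k\,a_{i,k}a_{j,k}s_i^k$, which is (\ref{CovSeries}). \qed

\subsection{Proof of Theorem \ref{ThmLLN}}\label{Section5.2}
Fix $s>0$, let $n=\lceil sK/\theta\rceil$ and $T=s+\theta$, and put $\rho_K=\eps\sum_j\delta_{x^n_j}$. These probability measures live on a fixed compact interval, and by (\ref{Moments}) their moments converge in probability to the numbers $\oint_\gamma z^kg_s\dz$. So $\rho_K$ converges weakly in probability to a deterministic measure $\rho$ whose Stieltjes transform is $g_s$ near infinity.

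Since $u_s$ maps $\mathbb H$ into $\mathbb H$, the formula for $g_s$ defines a holomorphic function on $\mathbb H$ with imaginary part in $(-\pi,0)$. By Stieltjes inversion, $\rho$ has the density $-\pi^{-1}\operatorname{Im}g_s(x+\ii0)$. Let $u=u_s(x+\ii0)$. If $|x|<\sqrt s$, then $u=\Omega(x,s)$, and $(u+1)/(u-1)$ is a positive multiple of $s-1-2\ii\sqrt{s-x^2}$. The density is then
\[
\frac1\pi\arccos\frac{s-1}{\sqrt{(s+1)^2-4x^2}}=1-\theta\nu(x,s).
\]
If $|x|>\sqrt s$, then $u$ is real, and the density is ${\bf 1}\{|u|<1\}={\bf 1}\{s<1,\ |x|<(s+1)/2\}$. In both cases the density equals ${\bf 1}\{|x|<(s+1)/2\}-\theta\nu(x,s)$ almost everywhere.

On the other hand, (\ref{Tiling}) gives
\[
\theta\eps\,\cH_K(x,s)+\rho_K([x,\infty))=\int_x^\infty{\bf 1}\{|y|<(s+1)/2\}\,dy+O(\eps).
\]
Hence $\eps\cH_K(x,s)\to h(x,s)$ in probability for each $(x,s)$. The points $\tilde\ell^n_p$ on one level are at least $\theta$ apart, and those on consecutive levels interlace. Therefore
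\[
\eps\,|\cH_K(x,s)-\cH_K(x',s')|\le\theta^{-1}\big(|x-x'|+|s-s'|\big)+2\eps.
\]
It follows that $h$ is Lipschitz, and that convergence on finite nets of $\mathcal V$ implies uniform convergence on $\mathcal V$. \qed

%==========================================================
\appendix
\section{Three classical results}\label{AppendixA}

\begin{theorem}[FKG inequality, \cite{FKG}]\label{ThmFKG}
Let $P$ be a probability measure on $\{\pm1/2\}^K$ that satisfies the lattice condition $P(\sigma\vee\sigma')P(\sigma\wedge\sigma')\ge P(\sigma)P(\sigma')$ for all $\sigma,\sigma'$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. If the real functions $Y_1,Y_2$ are both increasing or both decreasing, then $\E[Y_1Y_2]\ge\E[Y_1]\E[Y_2]$.
\end{theorem}

The next statement is \cite[Theorem 2.10]{HH} combined with Minkowski's inequality. For complex variables one applies it to the real and imaginary parts.

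\begin{theorem}[Burkholder's inequality]\label{ThmBurk}
For each $p\ge2$ there is a constant $C_p$ such that every finite sequence of martingale differences satisfies $\|\sum_n\xi_n\|_{L^p}^2\le C_p\sum_n\|\xi_n\|_{L^p}^2$.
\end{theorem}

The last statement follows from \cite[Theorem 35.12]{Bil}. The fourth moment condition implies Lindeberg's condition, and the case $c=0$ is immediate.

\begin{theorem}[Martingale central limit theorem]\label{ThmMCLT}
For each $K$ let $(\xi_{K,n})_n$ be a finite sequence of real random variables and $(\cF_{K,n})_n$ a filtration, such that $\xi_{K,n}$ is $\cF_{K,n+1}$-measurable and $\E[\xi_{K,n}\mid\cF_{K,n}]=0$. Suppose that, as $K\to\infty$, $\sum_n\E[\xi_{K,n}^4]\to0$ and $\sum_n\E[\xi_{K,n}^2\mid\cF_{K,n}]$ converges in $L^1$ to a constant $c\ge0$. Then $\sum_n\xi_{K,n}$ converges in distribution to a centered Gaussian variable of variance $c$.
\end{theorem}

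\end{document}
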